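\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Which teeth regrow in one-dimensional periodic NLS?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth periodic signals in which a compactly supported change of the initial data can open a gap that stays exponentially empty for all time under the cubic nonlinear Schr\"odinger equation. This is possible if and only if the equation is focusing and the non-real Zakharov--Shabat spectrum of the signal is a compact subset of $i\R\setminus\{0\}$. In the defocusing case, and whenever the spectrum leaves the coordinate axes, a fixed amount of mass returns to the gap, however it was made. In contrast, a block of teeth knocked out of a dnoidal wave of large period never regrows. We also construct a limit periodic pulse train from which an arbitrary set of teeth can be removed for good. This answers two questions of Chaichenets, Hundertmark, Kunstmann and Pattakos.
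\end{abstract}

\maketitle

\section{introduction and main results}

This paper concerns the long time behaviour of the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+u_{xx}+2\kappa|u|^2u=0, & (t,x)\in\R^2,\\
u(0,x)=u_0(x)=w_0(x)+v_0(x), & x\in\R,
\end{cases}
\end{equation}
where $w_0$ is periodic and $v_0$ is localized. The equation is focusing for $\kappa=1$ and defocusing for $\kappa=-1$. In \cite{CHKP} Chaichenets, Hundertmark, Kunstmann and Pattakos solved it locally in time in the hybrid spaces $H^{s_1}(\R)+H^{s_2}(\T)$. Global results in such spaces were obtained in \cite{CHKP2} for the quadratic equation and in \cite{KK} for the defocusing one. Recently Kotani, Wang, Xu and Zhang \cite[Theorem 4]{KWXZ} proved, for both signs, that every $u_0\in C_b^\infty(\R)$ has a unique global solution $u\in C^\infty(\R;C_b^\infty(\R))$. Here $C_b^\infty$ denotes the smooth functions with all derivatives bounded. See also \cite{K} for rougher data in the defocusing case. All solutions below belong to this class.

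The existence theory of \cite{CHKP} was meant as the first step towards a problem from fiber optics. A periodic train of pulses, or \emph{teeth}, represents a string of ones, and $v_0$ writes a message into it by knocking some teeth out. The authors ask whether the missing teeth can regrow, producing \emph{ghost pulses}, and whether the periodic signal can be chosen so that this effect is very weak or impossible. Well-posedness does not decide this. Inverse scattering has given long time asymptotics on constant backgrounds \cite{BiMa,CJ} and on finite-gap backgrounds \cite{MF}, and a scattering theory on elliptic backgrounds was set up in \cite{GJZZ1,GJZZ2}. These works treat a given finite-gap background, whereas the two questions require comparing all periodic signals and controlling a gap for all times. To our knowledge they have remained open.

The answer depends on the following spectral data of the signal.

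\begin{definition}
Let $w_0$ be smooth with period $L$. Let $T(\lambda)$ be the transfer matrix over $[0,L]$ of the Zakharov--Shabat system
\[
\psi_x=\begin{pmatrix}-i\lambda&w_0\\-\kappa\bar w_0&i\lambda\end{pmatrix}\psi,
\]
and put $\Delta=\operatorname{tr}T$. The \emph{spectrum} of $w_0$ is $\Delta^{-1}([-2,2])$. The set $\mathcal B$ of \emph{band edges} consists of the zeros of odd order of $\Delta^2-4$ in the open upper half plane $\C_+$.
\end{definition}

If $\kappa=1$ and $\mathcal B\subset i\R$, then $\mathcal B$ is finite and the spectrum lies on $\R\cup i\R$. In that case the non-real spectrum stays away from the origin exactly when $\mathcal B$ has an even number of points, see Lemma \ref{floquet}. We can now state our results.

\begin{theorem}[Classification of periodic signals]\label{main}
Let $w_0\not\equiv0$ be smooth and periodic. There are $c,C>0$, depending only on $w_0$, such that the following holds.
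\begin{enumerate}[\rm(i)]
\item Let $\kappa=-1$, or let $\kappa=1$ and $\mathcal B\not\subset i\R$. Then for every $v_0\in C_c^\infty(\R)$ and every $x_0\in\R$
\[
\limsup_{t\to+\infty}\|u(t)\|_{L^2(x_0-1,x_0+1)}\ge c .
\]
\item Let $\kappa=1$ and let $\mathcal B\subset i\R$ have an odd number of points. Then for every $\ell\ge1$ and every smooth $v_0$ supported in $[-\ell,\ell]$
\[
\sup_{t\in\R}\|u(t)\|_{L^2(-1,1)}\ge c\,\ell^{-2}.
\]
\item Let $\kappa=1$ and let $\mathcal B\subset i\R$ have an even number of points. Then for every $\ell\ge C$ there is a smooth $v_0$ supported in $[-C\ell,C\ell]$ such that
\[
\sup_{t\in\R}|u(t,x)|\le Ce^{-c\ell}\quad\text{and}\quad\lim_{|t|\to\infty}u(t,x)=0\qquad\text{for all }|x|\le\ell .
\]
The same is true for all smooth perturbations supported in that interval which are sufficiently close to $v_0$ in $C^2$.
\end{enumerate}
\end{theorem}

Thus exponentially empty gaps exist in case (iii) and in no other. The simplest signal of that kind is the dnoidal wave $\dn(x,k)$, $0<k<1$, a train of pulses of height one and equal phase. Its minimum is $k'=\sqrt{1-k^2}$, and $k'\sim4e^{-L/2}$ when the period $L$ is large. For this signal no special care is needed in removing the teeth.

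\begin{theorem}[Dnoidal teeth do not regrow]\label{dnoidal}
There are absolute constants $\delta_0,d_0,C>0$ with the following property. Let $\kappa=1$, let $w_0=\dn(\cdot,k)$ and let $a<b$ be two minimum points of $w_0$. Let $u_0$ be smooth and equal to $w_0$ outside $(a,b)$, and suppose that $\delta\coloneqq\|u_0\|_{W^{2,1}(a,b)}\le\delta_0$. Then
\[
\sup_{t\in\R}|u(t,x)|\le C\delta\quad\text{and}\quad\lim_{|t|\to\infty}u(t,x)=0\qquad\text{for all }x\in[a+d_0,b-d_0].
\]
\end{theorem}

A smooth cutoff at $a$ and $b$ gives $\delta\lesssim k'$. For large $L$ the theorem therefore covers a single missing tooth as well as any longer block.

A message has many gaps, and its remaining teeth should keep their places too. This can be achieved for all messages at once by an exponentially small departure from periodicity.

\begin{theorem}[Arbitrary patterns]\label{patterns}
Let $\kappa=1$ and let $L$ be sufficiently large. There are amplitudes $a_j\in[1,1+e^{-L/20}]$, $j\in\Z$, and for every set $P\subset\Z$ a solution $u_P\in C_b^\infty(\R^2)$ of the equation in \eqref{nls}, such that
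\begin{equation}\label{train}
\Big|u_P(t,x)-\sum_{j\in P}a_j\sech\big(a_j(x-jL)\big)e^{ia_j^2t}\Big|\le Ce^{-L/9}\qquad\text{for all }(t,x)\in\R^2 .
\end{equation}
The carrier $u_\Z(t,\cdot)$ is limit periodic. If $P$ and $P'$ agree on $\{j:|j-n|\le r\}$, where $r\in\{0,1,2,\dots\}$, then
\begin{equation}\label{local}
|u_P(t,x)-u_{P'}(t,x)|\le Ce^{-(r+1)L/9}\qquad\text{for }t\in\R,\ |x-nL|\le L/2 .
\end{equation}
The constant $C$ is absolute. In particular, removing finitely many teeth is a perturbation of the carrier that remains exponentially localized, uniformly in time.
\end{theorem}

\begin{remark}
Case (i) is the typical one. In cases (ii) and (iii) the signal is finite-gap and hence real analytic, see \cite{GW}. So every train of disjoint, smooth, compactly supported pulses falls under (i). The cnoidal wave $k\cn(x,k)$, whose pulses alternate in sign, has band edges $\frac12(\pm k'+ik)$ and falls under (i) as well. Nonzero constants belong to case (ii). Further signals with spectrum on $\R\cup i\R$ are given in \cite{BLOT}.
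\end{remark}

\begin{remark}
Part (i) says that mass returns to the gap, not that the original teeth are restored. In case (ii) we prove no upper bound, so it remains open whether those signals admit polynomially small gaps. No stability is claimed in Theorem \ref{patterns}.
\end{remark}

The mechanism is that spectral data evolve by the factors $e^{\pm4i\lambda^2t}$, which have modulus one exactly on $\R\cup i\R$. If the solution stays small in a gap, its Weyl functions have to be holomorphic in the quadrants away from the axes. This is a version of the global relation of Fokas \cite{FIS}. Lenells and Fokas \cite{LF} used that relation to exclude branch points for time periodic boundary values of decaying solutions. Conversely, if the Weyl functions are small and holomorphic off the axes, they define a Riemann--Hilbert problem of small norm \cite{DZ}, uniformly in time. As in \cite{BM}, we base this problem on a finite point and not on spatial infinity. The edges of the gap in case (iii) are soliton gases in the sense of \cite{DZZ,GGJM,BGO}. That unequal amplitudes weaken soliton interactions is known in optics \cite{CD}, and our amplitudes are modelled on the limit periodic potentials of P\"oschel \cite{P}. The infinite trains of \cite{LLT}, in contrast to ours, consist of solitons with large relative speeds.

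\subsection{Preliminaries}
We write $\lambda=\xi+i\eta$ and $\theta=\lambda x+2\lambda^2t$, and denote the Pauli matrices by $\sigma_j$. Equation \eqref{nls} is the compatibility condition of the Lax pair \cite{ZS}
\begin{equation}\label{lax}
\psi_x=\begin{pmatrix}-i\lambda&u\\-\kappa\bar u&i\lambda\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-2i\lambda^2+i\kappa|u|^2&2\lambda u+iu_x\\\kappa(-2\lambda\bar u+i\bar u_x)&2i\lambda^2-i\kappa|u|^2\end{pmatrix}\psi .
\end{equation}
Let $\Phi(t,x,\lambda)$ be its fundamental matrix with $\Phi(0,0,\lambda)=I$. It is entire in $\lambda$ and has determinant one. For a matrix function $A$ put $A^\#(\lambda)=\sigma_2\overline{A(\bar\lambda)}\sigma_2$. This equals $(A(\bar\lambda)^*)^{-1}$ when $\det A=1$. For $\kappa=1$ we have $\Phi^\#=\Phi$, so $\Phi$ is unitary for real $\lambda$. Moreover, a transfer matrix over an $x$-interval of length $X$ then has norm at most $e^{|\eta|X}$.

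We write $f\wedge g=f_1g_2-f_2g_1$. The distance between two lines in $\C^2$ is $|f\wedge g|$, where $f,g$ are unit vectors spanning them. A matrix $A$ of determinant one expands distances by at most $\|A\|^2$. When we measure distances, a number $m$ stands for the line through $(m,1)^T$.

\begin{lemma}\label{weyl}
Let $|t|\le\tau$ and $\eta\ge A+1$, where $A\ge\sup_{|s|\le\tau}\|u(s)\|_\infty$. The solutions of the first equation in \eqref{lax} that tend to zero as $x\to+\infty$, respectively as $x\to-\infty$, form a line. At the point $x$ these \emph{Weyl lines} are spanned by $(m_+,1)^T$ and $(1,m_-)^T$, where $m_\pm(t,x,\lambda)$ are holomorphic in $\lambda$, $|m_\pm|\le A/(A+1)$, and
\begin{equation}\label{masym}
m_+=\frac{u}{2i\lambda}+O(|\lambda|^{-2}),\qquad m_-=\frac{\kappa\bar u}{2i\lambda}+O(|\lambda|^{-2}).
\end{equation}
The Weyl lines are transported by the second equation in \eqref{lax}. The solutions $\psi_\pm$ of \eqref{lax} which equal $(m_+,1)^T$ and $(1,m_-)^T$ at $(t,x)=(0,0)$ satisfy, for fixed $(t,x)$,
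\begin{equation}\label{psiasym}
\psi_+e^{-i\theta}=\big(1+O(|\lambda|^{-1})\big)\binom{m_+}{1},\qquad
\psi_-e^{i\theta}=\big(1+O(|\lambda|^{-1})\big)\binom{1}{m_-}.
\end{equation}
\end{lemma}

\begin{proof}
We treat $m_+$; the other case is symmetric. The ratio $m=\psi_1/\psi_2$ solves
\begin{equation}\label{riccati}
m_x=-2i\lambda m+u+\kappa\bar um^2 .
\end{equation}
The map $m\mapsto-\int_x^\infty e^{2i\lambda(y-x)}(u+\kappa\bar um^2)\,dy$ is a contraction of the unit ball of $L^\infty$ into the ball of radius $A/(A+1)$. Let $m_+$ be its fixed point. Two integrations by parts show that the term with $u$ alone equals $u/(2i\lambda)+O(|\lambda|^{-2})$. Hence $\|m_+\|_\infty\le C|\lambda|^{-1}+\frac12\|m_+\|_\infty$, and \eqref{masym} follows.

The corresponding solution has $\partial_x\log\psi_2=i\lambda-\kappa\bar um_+$, so it decays at $+\infty$. It is the only such solution up to a factor, because Wronskians are constant. The propagator of the second equation is bounded uniformly in $x$, so it preserves decay. Finally, by \eqref{masym},
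\[
\partial_t\log\psi_2=2i\lambda^2-i\kappa|u|^2+\kappa(-2\lambda\bar u+i\bar u_x)m_+=2i\lambda^2+O(|\lambda|^{-1}),
\]
and $\partial_x\log\psi_2=i\lambda+O(|\lambda|^{-1})$. This gives \eqref{psiasym}.
\end{proof}

We keep the same names for holomorphic continuations of the Weyl lines and functions. They are still transported by \eqref{lax}. The reflection $x\mapsto-x$ replaces $\Delta(\lambda)$ by $\Delta(-\lambda)$. For $\kappa=1$ it replaces $\mathcal B$ by $-\overline{\mathcal B}$, and $m_+(t,x,\lambda)$ by $\overline{m_-(t,-x,-\bar\lambda)}$. Statements about $m_+$ thus have counterparts for $m_-$.

\begin{lemma}\label{floquet}
Let $\kappa=1$ and $\mathcal B\subset i\R$. Then $\mathcal B=\{ib_1,\dots,ib_n\}$ with $b_1>\dots>b_n>0$. Put $\Sigma=[ib_2,ib_1]\cup[ib_4,ib_3]\cup\dots$, the last interval being $[0,ib_n]$ if $n$ is odd. Then $T$ has an eigenvalue $z(\lambda)$ which is holomorphic in $\C_+\setminus\Sigma$, satisfies $|z|<1$ there, and has boundary values of modulus one on $\R\cup\Sigma$. Across $\Sigma$ it continues to $1/z$.
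\end{lemma}

\begin{proof}
For large $\eta$ the Weyl line of $w_0$ at $+\infty$ is an eigenline of $T$, with an eigenvalue $z$ of modulus less than one. So $\mathcal B$ is bounded, and hence finite. The root $\sqrt{\Delta^2-4}$ is single valued in $\C_+\setminus\Sigma$ and changes sign across $\Sigma$. Therefore $z$ continues to this domain and turns into $1/z$ across $\Sigma$.

The harmonic function $h=-\log|z|$ satisfies $|h|\le L\eta$, and $h-L\eta$ is bounded by \eqref{psiasym}. So $g(\lambda)=h(\lambda)-h(-\bar\lambda)$ is bounded and tends to zero on $\R\cup\mathcal B$. Near a point of $\Sigma\setminus\mathcal B$ in $\C_+$ there is a harmonic function $\tilde h$ with $h=\tilde h$ on the right and $h=-\tilde h$ on the left. There $|g|=|\tilde h(\lambda)+\tilde h(-\bar\lambda)|$. Thus $|g|$ is subharmonic in all of $\C_+$, and the maximum principle gives $g=0$. Hence $\tilde h$ vanishes on $\Sigma$. Now $h$ is bounded below, vanishes on $\R\cup\Sigma$ and is positive for large $\eta$, so $h>0$.
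\end{proof}

In Section \ref{regrowth} we prove parts (i) and (ii) of Theorem \ref{main}. Section \ref{criterion} contains a criterion for a gap to stay empty, from which we deduce Theorem \ref{dnoidal}. Part (iii) of Theorem \ref{main} is proved in Section \ref{edges}, and Theorem \ref{patterns} in Section \ref{messages}.

\section{regrowth of teeth}\label{regrowth}

The second equation in \eqref{lax} contains $u_x$. We first remove this derivative by averaging over the gap.

\begin{lemma}\label{average}
There are absolute constants $\epsilon_0,C_0>0$ with the following property. Suppose that $\|u(t)\|_{L^2(-1,1)}\le\epsilon\le\epsilon_0$ on a time interval. For these times there are matrices $S(t,\lambda)$ and $E(t,\lambda)$, continuous for $\eta\ge0$ and holomorphic for $\eta>0$, such that
\[
\|S-I\|\le C_0\epsilon,\qquad\|E\|\le C_0\epsilon(1+|\lambda|),
\]
and such that $\Psi=S\psi(t,0)$ solves $\Psi_t=(-2i\lambda^2\sigma_3+E)\Psi$ for every solution $\psi$ of \eqref{lax}.
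\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,1)$ with integral one, and define $S$ by
\[
\Psi_1=\int\chi(x)e^{i\lambda x}\psi_1(t,x)\,dx,\qquad\Psi_2=\int\chi(-x)e^{-i\lambda x}\psi_2(t,x)\,dx .
\]
The function $\phi=e^{i\lambda x}\psi$ solves $\partial_x\phi_1=u\phi_2$ and $\partial_x\phi_2=2i\lambda\phi_2-\kappa\bar u\phi_1$. Since $\eta\ge0$, on $[0,1]$ we have $|\phi|\le e^\epsilon|\psi(t,0)|$ and $|\phi_1-\psi_1(t,0)|\lesssim\epsilon|\psi(t,0)|$. This bounds the first row of $S-I$. Inserting \eqref{lax} and integrating the term with $u_x$ by parts, we find
\[
\partial_t\Psi_1+2i\lambda^2\Psi_1=\int\Big((4\lambda\chi-i\chi')u\phi_2+2i\kappa\chi|u|^2\phi_1\Big)dx=O\big(\epsilon(1+|\lambda|)|\psi(t,0)|\big).
\]
The second row is handled in the same way, using $e^{-i\lambda x}\psi$ on $[-1,0]$. For small $\epsilon_0$ we may substitute $\psi(t,0)=S^{-1}\Psi$.
\end{proof}

We take $\epsilon_0$ so small that $C_0\epsilon_0\le1/20$. The ratio $r=\Psi_1/\Psi_2$ satisfies
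\begin{equation}\label{triccati}
r_t=-4i\lambda^2r+E_{12}+(E_{11}-E_{22})r-E_{21}r^2 .
\end{equation}
Define
\[
\Omega^\pm_\epsilon=\{\lambda\in\C_+:\ \pm\xi\eta>C_0\epsilon(1+|\lambda|)\}.
\]
These sets are connected. Indeed, each circle about the origin meets them in an arc centred on the diagonal of the quadrant, and the diagonal meets them in a ray.

\begin{proposition}\label{global}
Suppose that $\|u(t)\|_{L^2(-1,1)}\le\epsilon\le\epsilon_0$ for all $t\ge0$. Then $m_+(0,0,\cdot)$ continues holomorphically from a quadrant $\{\xi,\eta>R\}$ to $\Omega_\epsilon^+$, and there
\begin{equation}\label{mbound}
|m_+|\lesssim\epsilon\Big(1+\frac{1+|\lambda|}{|\xi|\eta}\Big).
\end{equation}
If the hypothesis holds for all $t\le0$, the same is true for $\{-\xi,\eta>R\}$ and $\Omega_\epsilon^-$.
\end{proposition}

\begin{proof}
Let $\lambda\in\Omega^+_\epsilon$ and $e=C_0\epsilon(1+|\lambda|)<\xi\eta$. Since $\operatorname{Re}(-4i\lambda^2)=8\xi\eta$, solutions of \eqref{triccati} obey $-\partial_t|r|\le-8\xi\eta|r|+4e$ while $|r|\le1$. So the closed unit disc is invariant backwards in time, and so is the disc of radius $e/(2\xi\eta)$. In the unit disc the difference of two solutions contracts backwards in time at a rate of at least $8\xi\eta-4e\ge4\xi\eta$.

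Consequently the solution that vanishes at time $\tau$ converges at time zero, as $\tau\to\infty$, to a holomorphic function $r_\infty(\lambda)$ with $|r_\infty|\le e/(2\xi\eta)$. Moreover, every solution with $|r(\tau)|\le1$ satisfies $|r(0)-r_\infty|\le2e^{-4\xi\eta\tau}$. Let $g$ be the ratio of the components of $S(0,\lambda)^{-1}(r_\infty,1)^T$. It is holomorphic and bounded in $\Omega_\epsilon^+$ and satisfies \eqref{mbound}.

It remains to identify $g$ with $m_+$. Fix $\tau$ and let $\lambda=s(1+i)$. For large $s$, depending on $\tau$, \eqref{masym} gives $|m_+(\tau,0,\lambda)|\le1/2$. The ratio $r$ belonging to $\psi_+$ then has $|r(\tau)|\le1$, and hence
\[
|m_+(0,0,\lambda)-g(\lambda)|\lesssim e^{-4s^2\tau}.
\]
For large $R$ the function $m_+(0,0,\cdot)-g$ is bounded and holomorphic in $\{\xi,\eta>R\}\subset\Omega_\epsilon^+$. In the variable $(\lambda-R(1+i))^2$ it is a bounded holomorphic function on $\C_+$ which decays faster than any exponential along the imaginary axis. Such a function vanishes identically. For $t\le0$ the argument is the same, with the signs of $t$ and $\xi$ reversed.
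\end{proof}

Note that the proof requires no bound on $u$ outside the gap that is uniform in time.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}, focusing case]
After a translation and possibly a reflection, $x_0=0$ and some $b\in\mathcal B$ has positive real part. Choose $\epsilon\le\epsilon_0$, depending only on $b$, with $b\in\Omega_\epsilon^+$. Suppose that $\|u(t)\|_{L^2(-1,1)}\le\epsilon$ for all $t\ge t_0$. By Proposition \ref{global}, $m_+(t_0,0,\cdot)$ continues to $\Omega_\epsilon^+$. Let $X\in L\Z$ lie to the right of the support of $v_0$, and put
\[
f(\lambda)=\Phi(0,X,\lambda)\Phi(t_0,0,\lambda)^{-1}\binom{m_+(t_0,0,\lambda)}{1}.
\]
This vector is holomorphic and nowhere zero in $\Omega_\epsilon^+$. For large $\xi$ and $\eta$ it spans the Weyl line of $w_0$ at $X$, so it is an eigenvector of $T$. By the identity theorem $Tf\wedge f=0$ in all of $\Omega_\epsilon^+$. Hence $Tf=zf$ with $z$ holomorphic, and $\Delta^2-4=(z-1/z)^2$ has no zero of odd order in $\Omega^+_\epsilon$. This contradicts the choice of $b$.
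\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}, defocusing case]
Since $w_0\not\equiv0$, there is a real interval on which $|\Delta|>2$. This is because the mass is the sum of the actions, and closed gaps have action zero \cite{GK}. After a translation and possibly a reflection, $x_0=0$ and $|\Delta|>2$ on an interval $[\alpha,\beta]$ with $0<\alpha<\beta$.

For $\lambda\in[\alpha,\beta]$ the matrix $T$ is hyperbolic. So there is a nontrivial solution $\psi$ of \eqref{lax}, smooth in $\lambda$, such that $\psi$ and $\partial_\lambda\psi$ decay exponentially as $x\to+\infty$ at time zero, and therefore at every time. The quantity $|\psi_1|^2-|\psi_2|^2$ is independent of $x$, so it vanishes. Write $\psi_1/\psi_2=e^{i\varphi(t,\lambda)}$ at $x=0$, with $\varphi$ continuous. We have $\partial_x(\psi\wedge\partial_\lambda\psi)=2i\psi_1\psi_2$, and $\partial_x\log(\psi_1\psi_2)=2\operatorname{Re}(\bar u\psi_1/\psi_2)$ is real. It follows that
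\[
\partial_\lambda\varphi=2\int_0^\infty\frac{(\psi_1\psi_2)(t,x)}{(\psi_1\psi_2)(t,0)}\,dx>0 .
\]
Suppose that $\|u(t)\|_{L^2(-1,1)}\le\epsilon\le\epsilon_0$ for $t\ge t_0$. Then $r=e^{i\varphi}(1+O(\epsilon))$, and \eqref{triccati} gives $\partial_t\arg r=-4\lambda^2+O(\epsilon(1+\beta))$. Hence
\[
0<\varphi(t,\beta)-\varphi(t,\alpha)\le\varphi(t_0,\beta)-\varphi(t_0,\alpha)+C-\big(4(\beta^2-\alpha^2)-C\epsilon(1+\beta)\big)(t-t_0).
\]
If $\epsilon$ is small in terms of $\alpha$ and $\beta$, this is impossible for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Let $X$ be the least multiple of $L$ with $X\ge\ell$. By Lemma \ref{floquet}, the Weyl line of $u_0$ at $X$ continues to both open upper quadrants as the eigenline $\mathcal E(\lambda)$ of $T$ for the eigenvalue $z$.

Since $\Delta^2-4\le0$ on $\R$, this function has a holomorphic square root in a small disc about the origin. The two eigenprojections of $T$ are meromorphic in the disc and orthogonal for real $\lambda\ne0$. They are therefore holomorphic and orthogonal at $0$. Now $\Sigma$ contains $[0,ib_n]$, so $\mathcal E$ is the range of one projection in the first quadrant and of the other one in the second. With $\lambda_\pm=s(\pm1+i)$ we obtain $\dist(\mathcal E(\lambda_+),\mathcal E(\lambda_-))\to1$ as $s\downarrow0$.

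The transfer matrix of $u_0$ from $X$ to $0$ is unitary for $\lambda=0$. By Duhamel's formula it differs from this value by at most $e^{|\lambda|X}-1$, whatever the size of $v_0$. So for $s=c_1/X$, with $c_1=c_1(w_0)$ small, the Weyl lines at $x=0$ for $\lambda_+$ and $\lambda_-$ are at distance at least $1/2$.

If $\sup_t\|u(t)\|_{L^2(-1,1)}\le\epsilon\coloneqq c_2s^2$ with $c_2$ small, then $\lambda_\pm\in\Omega_\epsilon^\pm$, and \eqref{mbound} gives $|m_+(0,0,\lambda_\pm)|\le1/10$. This is a contradiction.
\end{proof}

\section{gaps that stay empty}\label{criterion}

From now on $\kappa=1$, and we write $m_\pm(x,\lambda)$ for the Weyl functions at time zero. The next result is a partial converse to Proposition \ref{global}.

\begin{proposition}\label{vacuum}
There are absolute constants $\epsilon_1,C>0$ with the following property. Let $u_0\in C_b^\infty(\R)$, let $x_0\in\R$, and let $\Sigma\subset i(0,\infty)$ be a finite union of compact intervals of total length $|\Sigma|$. Suppose that $m_\pm=m_\pm(x_0,\cdot)$ continue holomorphically to $\C_+\setminus\Sigma$ with $|m_\pm|\le\epsilon\le\epsilon_1$, and that the boundary function $\rho=m_++\overline{m_-}$ belongs to $L^1(\R)$. Then
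\[
\sup_{t\in\R}|u(t,x_0)|\le C\big(\epsilon|\Sigma|+\|\rho\|_{L^1(\R)}\big)\qquad\text{and}\qquad\lim_{|t|\to\infty}u(t,x_0)=0 .
\]
\end{proposition}

\begin{proof}
Let $x_0=0$ and $\Gamma=\R\cup\Sigma\cup\bar\Sigma$, oriented to the right and upwards. Define
\[
N=(1-m_+m_-)^{-1/2}\begin{pmatrix}1&m_+\\m_-&1\end{pmatrix}\quad\text{in }\C_+\setminus\Sigma,
\]
extend it to the lower half plane by $N=N^\#$, and put
\[
M(\lambda)=\Phi(t,0,\lambda)N(\lambda)e^{2i\lambda^2t\sigma_3}.
\]
Then $M=M^\#$. Fix $t$. By Lemma \ref{weyl}, in some half plane $\eta\ge H$ above $\Sigma$ we have
\begin{equation}\label{Masym}
M=I+O(|\lambda|^{-1}),\qquad M_{12}=\frac{u(t,0)}{2i\lambda}+O(|\lambda|^{-2}).
\end{equation}
In the strip $0<\eta<H$ we have $\|M\|\le e^{C(1+|\lambda|^2)}$. On $\R$ the first and last factors of $M$ are unitary. By the Phragm\'en--Lindel\"of principle in the half strips $\pm\xi>1$, the function $M$ is bounded on $\C\setminus\Gamma$.

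Its boundary values satisfy, almost everywhere on $\Gamma$,
\[
M_+=M_-(I+W_t),\qquad W_t=e^{-2i\lambda^2t\sigma_3}We^{2i\lambda^2t\sigma_3},\qquad W=N_-^{-1}N_+-I .
\]
Since $\lambda^2$ is real on $\Gamma$, we have $\|W_t\|=\|W\|\lesssim\epsilon$. On $\R$,
\[
I+W=N_+^*N_+=\frac1{|1-m_+m_-|}\begin{pmatrix}1+|m_-|^2&\rho\\\bar\rho&1+|m_+|^2\end{pmatrix}.
\]
This matrix is positive, has determinant one, and its traceless part is $O(|\rho|)$. So $\|W\|\lesssim|\rho|$ on $\R$, and
\[
\|W\|_{L^1(\Gamma)}\lesssim\epsilon|\Sigma|+\|\rho\|_{L^1},\qquad\|W\|_{L^2(\Gamma)}^2\lesssim\epsilon\|W\|_{L^1(\Gamma)} .
\]

Let $\mathcal C$ be the Cauchy transform on $\Gamma$. The function $M-\mathcal C(M_-W_t)$ has no jump and at most logarithmic singularities at the endpoints, so it is entire. It is $O(1+\dist(\lambda,\Gamma)^{-1/2})$, hence bounded by the mean value property, and hence equal to $I$. In particular $M_--I\in L^2(\Gamma)$, and
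\[
M_--I=\mathcal C_-\big(W_t+(M_--I)W_t\big).
\]
As $\Gamma\subset\R\cup i\R$, the norm of $\mathcal C_-$ on $L^2(\Gamma)$ is bounded by an absolute constant. For small $\epsilon_1$ we get $\|M_--I\|_{L^2}\lesssim\|W\|_{L^2}$. By \eqref{Masym},
\begin{equation}\label{recon}
u(t,0)=-\frac1\pi\int_\Gamma(M_-W_t)_{12}\,d\lambda .
\end{equation}
Thus $|u(t,0)|\lesssim\|W\|_{L^1}+\|W\|_{L^2}^2$, which is the first claim.

For the second claim put $e_t=e^{4i\lambda^2t}$. The uniformly bounded operators $e_t^{-1}\mathcal C_-e_t$ on $L^2(\Gamma)$ converge strongly as $t\to+\infty$ and as $t\to-\infty$. It suffices to check this for smooth $f$ supported in a short interval of $\Gamma\setminus\{0\}$, where $\lambda^2$ has no critical point. Integration by parts shows that, up to $o(1)$ in $L^2$, the Fourier transform of $e_tf$ along the axis containing the interval is supported in a fixed half line. So the limit on that axis is $0$ or $-f$. On the other axis $\mathcal C(e_tf)\to0$ in $L^2$.

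The matrix $\nu_t=e^{2i\lambda^2t\sigma_3}(M_--I)e^{-2i\lambda^2t\sigma_3}$ solves $\nu_t=\mathcal C_t(W+\nu_tW)$, where $\mathcal C_t$ acts on each entry as $\mathcal C_-$ or as $e_t^{\pm1}\mathcal C_-e_t^{\mp1}$. The Neumann series converges uniformly in $t$, so $\nu_t$ converges in $L^2$. The integrand in \eqref{recon} is $e_t^{-1}(W+\nu_tW)_{12}$, and its second factor converges in $L^1$. The Riemann--Lebesgue lemma finishes the proof.
\end{proof}

To verify the hypotheses we carry the Weyl functions from the edges of the gap into its interior.

\begin{lemma}\label{transport}
Let $x<b$.
\begin{enumerate}[\rm(a)]
\item If $\eta\ge0$, $|m_+(b,\lambda)|\le1$ and $\|u_0\|_{L^1(x,b)}<1/5$, then
\[
|m_+(x,\lambda)|\le e^{-2\eta(b-x)}|m_+(b,\lambda)|+5\|u_0\|_{L^1(x,b)} .
\]
\item Let $\lambda$ be real with $|\lambda|\ge1$, and put $\mu=u_0/(2i\lambda)+u_0'/(4\lambda^2)$. Then
\[
\dist(m_+,\mu)\big|_x\le\dist(m_+,\mu)\big|_b+\frac1{\lambda^2}\int_x^b\Big(|u_0''|+|u_0|(|u_0|+|u_0'|)^2\Big)dy .
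\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{riccati},
\[
m_+(x)=e^{2i\lambda(b-x)}m_+(b)-\int_x^be^{2i\lambda(y-x)}(u_0+\bar u_0m_+^2)\,dy .
\]
A continuity argument gives $|m_+|<2$ on $[x,b]$, and (a) follows. For real $\lambda$ the flow of \eqref{riccati} preserves distances, and $\mu$ solves \eqref{riccati} up to the error $u_0''/(4\lambda^2)-\bar u_0\mu^2$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dnoidal}]
As $b-a\ge\pi$, the Sobolev inequality gives $k'=u_0(b)\le\|u_0\|_{C^1[a,b]}\lesssim\delta$. So we may assume $k\ge3/4$.

The function $m=m_+(b,\cdot)$ is the Weyl function of $w_0$ at a minimum, where $w_0=k'$ and $w_0'=0$. The solution with data $w_0$ is $e^{i(2-k^2)t}w_0$, and its Weyl function at $b$ is $e^{i(2-k^2)t}m$. Inserting this into the second equation of \eqref{lax} yields
\[
m+\frac1m=\frac{i(4\lambda^2+k^2)}{2k'\lambda}.
\]
For $\eta\ge0$ the right side lies in $[-2,2]$ exactly on $\Sigma=\frac i2[1-k',1+k']$. Hence $m$ continues to $\C_+\setminus\Sigma$ as the root of modulus less than one, and $|m|\le4k'|\lambda|/|4\lambda^2+k^2|$. In particular $|m|\le8k'$ for $0\le\eta\le1/4$. Also $m=k'/(2i\lambda)+O(k'|\lambda|^{-3})$ for real $|\lambda|\ge1$.

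Let $a+d_0\le x\le b-d_0$. By Lemma \ref{transport}(a), $m_+(x,\cdot)$ is holomorphic in $\C_+\setminus\Sigma$ and
\[
|m_+(x,\lambda)|\le8k'+e^{-d_0/2}+5\delta\le\epsilon_1,
\]
provided $d_0$ is large and $\delta_0$ is small. On $\R$ the same lemma gives $|m_+(x,\lambda)|\lesssim\delta$, and
\[
m_+(x,\lambda)=\frac{u_0(x)}{2i\lambda}+O(\delta\lambda^{-2})\qquad\text{for }|\lambda|\ge1 .
\]
By reflection the same estimates hold for $m_-$, with $\bar u_0$ in place of $u_0$. The terms of order $1/\lambda$ cancel in $\rho=m_++\overline{m_-}$, so $\|\rho\|_{L^1}\lesssim\delta$. Since $|\Sigma|=k'\lesssim\delta$, Proposition \ref{vacuum} gives the result.
\end{proof}

\section{periodic signals without ghost pulses}\label{edges}

Throughout this section $w_0$ is as in Theorem \ref{main}(iii), and $z,\Sigma$ are as in Lemma \ref{floquet}. Thus $\Sigma$ does not meet $\R$. Constants may depend on $w_0$. A crude cut of a general signal may create poles of $m_+$ and large values on the real axis. We therefore construct an edge that does neither.

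\begin{proposition}\label{edge}
There is $q\in C_b^\infty(\R)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item All derivatives of $q-w_0$ are $O(e^{-cx})$ as $x\to+\infty$, and all derivatives of $q$ are $O(e^{-c|x|})$ as $x\to-\infty$.
\item The Weyl line of $q$ at $+\infty$ continues to $\C_+\setminus\Sigma$, and its Weyl function satisfies $m^q_+(x,\lambda)=O(e^{-c|x|})$ as $x\to-\infty$, uniformly in $\lambda\in\C_+\setminus\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Floquet frame.} The real zeros of $\Delta^2-4$ have even order, so $z$ continues to $\C\setminus(\Sigma\cup\bar\Sigma)$. Let $\Pi=(T-z^{-1})/(z-z^{-1})$ be its eigenprojection. It is holomorphic off the real axis. On the real axis it is an orthogonal projection outside a discrete set, so it has no poles.

By Lemma \ref{weyl} and symmetry, $\Pi$ is bounded for large $|\eta|$. In a horizontal strip, $T=e^{-i\lambda L\sigma_3}+o(1)$ as $|\xi|\to\infty$. So for large $|\xi|$ the projection is bounded outside the discs of radius $\pi/(4L)$ about the points of $(\pi/L)\Z$, and inside them by the maximum principle. Hence $\Pi$ is holomorphic on $D=(\C\cup\{\infty\})\setminus(\Sigma\cup\bar\Sigma)$, with $\Pi(\infty)=\operatorname{diag}(0,1)$. In particular the Weyl function of $w_0$ at $x=0$ is holomorphic at infinity. It is not identically zero by \eqref{riccati}, so $\Sigma\neq\emptyset$.

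Holomorphic line bundles on the open Riemann surface $D$ are trivial. So $\ran\Pi$ is spanned by a holomorphic vector $f_+$ with $f_+(\infty)=(0,1)^T$. Let $F=(f_-,f_+)$ be the matrix with second column $f_+$ and $F^\#=F$. For real $\lambda$ its columns are orthogonal, so $f_-$ spans $\ker\Pi$ on $D$. Thus $F$ is invertible on $D$ and $F(\infty)=I$.

The line $\ran\Pi$ is a meromorphic function of $\lambda$ and $\sqrt{\Delta^2-4}$. It extends continuously to both sides of $\Sigma$, and its boundary values form finitely many analytic arcs in the projective line. Choose a constant $G\in SU(2)$ whose first column $g$ avoids these arcs. Let $\mathcal O\subset\C_+$ consist of disjoint thin ellipses, one around each interval of $\Sigma$. If they are thin enough, then on and inside them $\ran\Pi$ is spanned by $G(y(\lambda),1)^T$ with $y$ bounded.

\emph{Step 2: definition of $q$.} Near $\mathcal O$ write $g=\alpha f_-+\beta f_+$, where $\alpha\ne0$. Define the holomorphic matrix $H$ by
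\[
Hf_+=f_+,\qquad Hg=\alpha f_- .
\]
Then $\det H=1$, and $H-I$ is a scalar multiple of $f_+(f_+\wedge\cdot)$. Near $\bar{\mathcal O}$ put $H=H^\#$. Let $Y(x,\lambda)$ be the fundamental matrix of the Zakharov--Shabat system for $w_0$ with $Y(0,\lambda)=I$. We seek $R(x,\cdot)$, holomorphic off $\mathcal O\cup\bar{\mathcal O}$, such that
\[
R_{\rm in}=R_{\rm out}\,YHY^{-1},\qquad R=I+R_1(x)\lambda^{-1}+O(\lambda^{-2}).
\]
The jump has determinant one, so this problem is Fredholm of index zero \cite{Z}. If $R^0$ solves the homogeneous problem, then $R^0(\lambda)R^0(\bar\lambda)^*$ has no jump and vanishes at infinity. So $R^0$ vanishes on $\R$, and then everywhere. Hence $R$ exists, is unique and smooth in $x$, and satisfies $\det R=1$ and $R^\#=R$.

The jump of $Z=RY$ is $H$, which does not depend on $x$. So $Z_xZ^{-1}$ is entire. Expanding at infinity and using the symmetry, we see that $Z$ solves the Zakharov--Shabat system with the potential
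\[
q=w_0+2i(R_1)_{12}.
\]

\emph{Step 3: the limit $x\to+\infty$.} Near $\mathcal O$ the matrix $Y(H-I)Y^{-1}$ is a multiple of $Yf_+(Yf_+\wedge\cdot)$, and $|z|<1$ there. So the jump of $R$ is $I+O(e^{-cx})$ in a neighbourhood of the contour, together with its $x$-derivatives. The Neumann series gives
\begin{equation}\label{Rsmall}
R=I+O\big(e^{-cx}(1+|\lambda|)^{-1}\big),
\end{equation}
also with derivatives. This proves the first half of (a). Since $Hf_+=f_+$, the solution $Zf_+$ is holomorphic across $\mathcal O$. It decays at $+\infty$ for $\lambda\in\C_+\setminus\Sigma$, so it spans the continued Weyl line of $q$.

\emph{Step 4: the limit $x\to-\infty$.} Put $\tilde M=ZFe^{i\lambda x\sigma_3}$ outside the ellipses and $\tilde M=ZGe^{i\lambda x\sigma_3}$ inside them. Near infinity $YFe^{i\lambda x\sigma_3}$ is bounded, by \eqref{psiasym} for large $|\eta|$ and by $\|Y\|\le e^{|\eta x|}$ otherwise. Thus $\tilde M$ is holomorphic off the contour, with $\tilde M(\infty)=I$, and its jump is
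\[
e^{-i\lambda x\sigma_3}Je^{i\lambda x\sigma_3},\qquad J=F^{-1}HG .
\]
On $\mathcal O$ the matrix $J$ is upper triangular, with diagonal entries $\alpha$ and $(\alpha\det F)^{-1}$. On $\bar{\mathcal O}$ it is the lower triangular matrix $J^\#$.

Orient all ellipses counterclockwise. The winding numbers of $\det F$ over $\mathcal O$ and over $\bar{\mathcal O}$ are equal by symmetry. Their sum is zero by the argument principle in the exterior, so both vanish. Also $\overline{\alpha(\bar\lambda)}$ winds over $\bar{\mathcal O}$ as often as $\alpha$ does over $\mathcal O$. Hence each diagonal entry of $J$ has total winding number zero over $\mathcal O\cup\bar{\mathcal O}$. The two scalar Riemann--Hilbert problems therefore give a diagonal matrix $\Lambda(\lambda)$, bounded and with bounded inverse, such that $\Lambda(\infty)=I$ and the jump of $\Lambda$ is the diagonal part of $J$.

The jumps of $M=\tilde M\Lambda^{-1}$ are triangular with unit diagonal. The remaining entry carries the factor $e^{-2i\lambda x}$ on $\mathcal O$ and $e^{2i\lambda x}$ on $\bar{\mathcal O}$. Both factors are exponentially small as $x\to-\infty$. So $M=I+O(e^{-c|x|}(1+|\lambda|)^{-1})$, with derivatives. Since $Me^{-i\lambda x\sigma_3}$ solves the Zakharov--Shabat system for $q$, we have $q=2i\lim_{\lambda\to\infty}\lambda M_{12}$, and (a) follows. Finally, the Weyl line is spanned by
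\[
M\binom01\quad\text{outside }\mathcal O,\qquad M\binom{y\,e^{-2i\lambda x}\Lambda_{11}/\Lambda_{22}}{1}\quad\text{inside }\mathcal O .
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose $n,X\in L\Z$ with $2\ell\le n<2\ell+L$ and $K\ell\le X<K\ell+L$, where $K$ is a large constant to be fixed below. Put
\[
\tilde q=q+\vartheta(\cdot-X)(w_0-q),\qquad u_0(x)=\vartheta(x-\ell)\,\tilde q(x-n)\quad\text{for }x\ge0 .
\]
For $x\le0$ we use the mirror image of the same construction for $w_0(-x)$, which has the same set $\Sigma$. Then $u_0=0$ on $[-\ell,\ell]$, the function $v_0=u_0-w_0$ is supported in $[-C\ell,C\ell]$, and $\|u_0\|_{C^2}\le A$ with $A$ independent of $\ell$ and $K$. The Weyl lines of $u_0$ are holomorphic in $\C_+\setminus\Sigma$, being images of Floquet eigenlines under entire matrices.

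We first compare $\tilde q$ with $q$, for $\lambda\notin\Sigma$ in the strip $0\le\eta\le A+1$. By \eqref{Rsmall} and Proposition \ref{edge}(a), their Weyl lines at $X$ are both within $Ce^{-cX}$ of $\ran\Pi$. So they are spanned by unit vectors $\tilde f$ and $f$ with $|\tilde f-f|\le Ce^{-cX}$. The transfer matrix from $X$ to $0$ is the same for both potentials, namely
\[
\mathcal T=R(0,\lambda)\,T^{-X/L}R(X,\lambda)^{-1}.
\]
Here the outer factors and their inverses are uniformly bounded. The matrix $T$ is bounded in the strip, so triangularizing it gives $\|\mathcal T\|\le CX|z|^{-X/L}$. On the other hand $f$ is a multiple of $R(X,\lambda)f_+$, so $|\mathcal Tf|\ge c|z|^{-X/L}$. Hence the two Weyl lines at $0$ are within $CXe^{-cX}$ of each other.

Passing from $0$ to $\ell+1-n$ expands this distance by at most $e^{2(A+1)n}$. We fix $K$ so large that the result is $O(e^{-\ell})$. Since $\ell+1-n\le1-\ell$, Proposition \ref{edge}(b) shows that the Weyl function of $u_0$ satisfies $|m_+(\ell+1,\lambda)|\le Ce^{-c\ell}$ in the strip. By Lemma \ref{weyl} and the maximum principle, this bound holds in all of $\C_+\setminus\Sigma$. Lemma \ref{transport}(a) and reflection now give
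\[
|m_\pm(x,\lambda)|\le Ce^{-c\ell}\qquad\text{for }|x|\le\ell,\ \lambda\in\C_+\setminus\Sigma .
\]

Next let $b$ be the first multiple of $L$ to the right of the support of $v_0$. By Step 1 above, $m_+(b,\cdot)$ is holomorphic at infinity, so \eqref{masym} holds at $b$ also for large real $\lambda$. Lemma \ref{transport}(b) and its reflection give $|\rho(\lambda)|\le C\ell\lambda^{-2}$ at every point $|x|\le\ell$. Therefore
\[
\|\rho\|_{L^1}\le C\int_\R\min\big(e^{-c\ell},\ell\lambda^{-2}\big)\,d\lambda\le C\ell^{1/2}e^{-c\ell/2},
\]
and Proposition \ref{vacuum} proves both assertions.

In the strip, the Weyl lines depend continuously on $v_0\in L^1(-C\ell,C\ell)$, uniformly in $\lambda$. Lemma \ref{transport}(b) uses only a $C^2$ bound, and the terms of order $1/\lambda$ always cancel in $\rho$. So all these estimates survive a sufficiently small change of $v_0$ in $C^2$.
\end{proof}

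\section{arbitrary patterns of teeth}\label{messages}

In this section we prove Theorem \ref{patterns}. Let $\gamma=e^{-L/20}$. Define the binary digits $d_m(j)\in\{0,1\}$ of $j\in\Z$ by $j\equiv\sum_{m<s}d_m(j)2^m\pmod{2^s}$ for all $s$, and put
\[
a_j=1+\gamma\sum_{m\ge0}d_m(j)3^{-m-1},\qquad\beta_{jk}=\Big(\frac{a_j+a_k}{a_j-a_k}\Big)^2 .
\]
Let $2^\nu$ be the largest power of two dividing $j-k\ne0$. Then $|a_j-a_k|\ge\frac\gamma63^{-\nu}$. The exponent of two in $r!$ is at most $r$, and $3^\nu\le|j-k|^2$. Hence
\begin{equation}\label{separation}
|a_j-a_k|\ge\frac{\gamma}{6|j-k|^2},\qquad\beta_{jk}\ge1,\qquad\prod_{s=1}^r\beta_{j,j\pm s}\le\Big(\frac{54}\gamma\Big)^{2r}.
\end{equation}

\subsection{Finite patterns}
Let $P$ be finite, and put $\lambda_j=ia_j/2$ and $e_j=\exp(-a_j(x-jL)-ia_j^2t)$. Fix an integer $n$, called the cut. For $j\in P$ define
\begin{align*}
A_{\lambda_j}&=\begin{pmatrix}0&0\\\alpha_j&0\end{pmatrix},&\alpha_j&=-ia_je_j\prod_{k\in P,\ j<k\le n}\beta_{jk},&&\text{if }j\le n,\\
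A_{\lambda_j}&=\begin{pmatrix}0&\alpha_j\\0&0\end{pmatrix},&\alpha_j&=-ia_je_j^{-1}\prod_{k\in P,\ n<k<j}\beta_{jk},&&\text{if }j>n,
\end{align*}
and $A_{\bar\lambda_j}=\sigma_2\overline{A_{\lambda_j}}\sigma_2$. We seek a rational matrix $M=I+\sum_pZ_p/(\lambda-p)$, with $p$ running through the points $\lambda_j$ and $\bar\lambda_j$, such that $Z_p=\lim_{\lambda\to p}M(\lambda)A_p$. Since $A_p^2=0$, this is the linear system
\begin{equation}\label{system}
Z_p=A_p+\sum_{p'\ne p}\frac{Z_{p'}A_p}{p-p'} .
\end{equation}
We set $u_P=2i\sum_p(Z_p)_{12}$.

For $n\ge\max P$, each $\alpha_j$ is a constant multiple of $e^{2i\theta(\lambda_j)}$. This is the classical reflectionless problem. It has a unique solution, and $u_P$ is a multisoliton solution of the equation, see \cite{ZS,BJM}. For $P=\{j\}$ a direct computation gives $u_P=a_j\sech(a_j(x-jL))e^{ia_j^2t}$.

The function $u_P$ does not depend on the cut. This is clear when passing from $n$ to $n-1$ with $n\notin P$. For $n\in P$ we use the device of \cite{DKKZ} and multiply $M$ on the right by $b^{\sigma_3}$, where $b=(\lambda-\lambda_n)/(\lambda-\bar\lambda_n)$. This does not change $u_P$. It divides $\alpha_j$ by $b(\lambda_j)^{-2}=\beta_{jn}$ for $j<n$ and multiplies it by $\beta_{jn}$ for $j>n$. It also moves the pole at $\lambda_n$ to the second column, with coefficient $1/(\alpha_nb'(\lambda_n)^2)=-ia_ne_n^{-1}$. These are exactly the data for the cut $n-1$.

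\subsection{Estimates that are uniform in the pattern}
Let $|x-nL|\le L/2$. We use the cut $n$ if $x\ge nL$ and the cut $n-1$ otherwise, and put $\alpha_j=0$ for $j\notin P$. For large $L$, \eqref{separation} gives
\begin{equation}\label{alphas}
|\alpha_n|\le a_n,\qquad|\alpha_j|\le2\big(54^2\gamma^{-2}e^{-L/2}\big)^{|j-n|}\le e^{-|j-n|L/3}\quad\text{for }j\ne n .
\end{equation}
Time enters only through the phases of the $\alpha_j$, so these bounds hold for all $t$.

Substitute $Z_p=\|A_p\|^{1/2}\zeta_p$. Then \eqref{system} becomes an equation $\zeta=\phi+\mathcal K\zeta$ in $\ell^2$, where
\[
\|\phi_p\|=\|A_p\|^{1/2},\qquad\|\mathcal K_{pp'}\|\le\frac{(\|A_p\|\|A_{p'}\|)^{1/2}}{|p-p'|}.
\]
Let $\mathcal K_0$ be the block of $\mathcal K$ belonging to $\lambda_n$ and $\bar\lambda_n$. It has norm at most one, and $\mathcal K_0^2$ is $-|\alpha_n|^2/a_n^2$ times an orthogonal projection. So $(I-\mathcal K_0)^{-1}=(I+\mathcal K_0)(I-\mathcal K_0^2)^{-1}$ has norm at most two.

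For $r\ge0$ consider the part of $\mathcal K$ in which at least one of the two indices belongs to some $j$ with $|j-n|>r$. By \eqref{separation} and \eqref{alphas}, its Hilbert--Schmidt norm is at most
\[
C\gamma^{-1}(1+r)^2e^{-(r+1)L/6}\le Ce^{-(r+1)L/9}.
\]
The corresponding part of $\phi$ obeys the same bound. With $r=0$ this shows that $(I-\mathcal K)^{-1}$ is uniformly bounded for large $L$.

If $P$ and $P'$ agree on $\{|j-n|\le r\}$, they give the same $\alpha_j$ for these $j$. The resolvent identity, applied to $u_P=2i\sum_p\|A_p\|^{1/2}(\zeta_p)_{12}$, now proves \eqref{local} for finite sets. Taking $r=0$ and $P'=P\cap\{n\}$ gives \eqref{train}, because the solitons with $j\ne n$ contribute $O(e^{-L/2})$ to the sum. Differentiation in $t$ or $x$ multiplies the entries of $\phi$ and $\mathcal K$, and the weights $\|A_p\|^{1/2}$, by bounded constants. So every derivative of $u_P$ is bounded on $\R^2$, uniformly in $P$.

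\subsection{Infinite patterns}
Let $P\subset\Z$ be arbitrary. By \eqref{local} the solutions $u_{P\cap[-s,s]}$ converge as $s\to\infty$, uniformly in $t$ and locally uniformly in $x$. By the derivative bounds the limit $u_P$ is a solution in $C_b^\infty(\R^2)$. It inherits \eqref{train} and \eqref{local}.

It remains to show that the carrier is limit periodic. Fix $t$. By \eqref{local}, the function $u_\Z(t,nL+\cdot)$ on $[-L/2,L/2]$ is determined, up to an error $Ce^{-(r+1)L/9}$, by the numbers $a_{n+s}$ with $|s|\le r$. For fixed $r$ the dependence is uniformly continuous, by \eqref{separation} and the bound on $(I-\mathcal K)^{-1}$. If $n\equiv n'\pmod{2^m}$, then $|a_{n+s}-a_{n'+s}|\le\gamma3^{-m}$ for all $s$. Hence
\[
\lim_{m\to\infty}\ \sup_{k\in\Z}\ \sup_{x\in\R}|u_\Z(t,x+2^mkL)-u_\Z(t,x)|=0 .
\]
So $u_\Z(t,\cdot)$ is a uniform limit of periodic functions, and the proof of Theorem \ref{patterns} is complete. \qed

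\end{document}
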